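# Nucleation of triple points at the configurational transition in a rectangle

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study partitions of a rectangle of side ratio $r$ into $m\ge3$ cells which minimize the largest first Dirichlet eigenvalue. Equal strips are known to be optimal exactly for $r\ge r_m=\sqrt{(m^2-1)/3}$. We determine the configurations which replace them. Just below $r_m$ there are exactly two minimizers, and they stay far from the strips. Each has one triple point for odd $m$ and two for even $m$, at a distance of order $(r_m-r)^{1/4}$ from the boundary. For large $m$ further triple points appear in pairs, in a cascade of transitions at $r_m-r\sim\pi^3(n^5-n)/(108m^4)$. When $r_m-r$ is of order $1/m$, the configuration is governed by an obstacle problem, which gives the energy and the density of triple points in closed form.

## I Introduction

Diffusing populations which destroy each other on contact divide their habitat into separate regions. Burdzy, Hołyst, Ingerman and March [1] studied such a system with $m$ types of Brownian particles. They argued that in a stationary state all regions have the same first Dirichlet eigenvalue, the inverse of the mean lifetime, and that the fluxes balance across each interface. Their simulations for $m=3,4,5$ gave parallel strips in long rectangles and different patterns in shorter ones. The change occurred near the ratio $r_m$ at which the strips cease to be the nodal domains of the $m$-th eigenfunction.

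The configurations with the longest lifetime are now called spectral minimal partitions. Helffer, Hoffmann-Ostenhof and Terracini [2] proved their regularity. They also showed that $m$ nodal domains form a minimal partition only if they belong to the $m$-th eigenvalue. This accounts for the value $r_m$, but does not identify the minimizers for $r<r_m$.

For $m=3$, Bonnaillie-Noël, Helffer and Hoffmann-Ostenhof [3] assumed a mirror symmetry and conjectured, with numerical support, that one triple point enters through the middle of a long side. Criteria for stability, and for minimality within a topological class, were given in [4–6]. The related problem of an Aharonov–Bohm pole approaching the boundary was treated in [7]. Few non-nodal minimizers have been identified rigorously; see the survey [8] and the recent solution for three cells in the disc [9].

Here we describe the transition for every $m$, with no assumption on the symmetry or topology of the partition. For example, take $m=3$ and a rectangle of width $\pi$. When $r$ falls below $\sqrt{8/3}$, the minimizer jumps from the strips to a symmetric configuration with one triple point. Its distance from a long side is asymptotic to $(8\pi(r_3-r)/5)^{1/4}$. This proves the mechanism conjectured in [3].

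Section II contains the results. In Section III we find the limit configuration. Sections IV and V describe the triple points. Their density is computed in Section VI, and the transition and the cascade are analyzed in Section VII. Section VIII contains the proof of uniqueness and concluding remarks.

## II Minimal partitions and statement of the results

Let $R=(0,\pi r)\times(0,\pi)$. Its Dirichlet eigenfunctions and eigenvalues are
$$\varphi_{j,k}=\sin(jx/r)\sin ky,\qquad \lambda_{j,k}=(j/r)^2+k^2,\qquad \|\varphi_{j,k}\|_2^2=S:=\pi^2r/4.$$
An $m$-partition is a family of $m$ disjoint nonempty connected open subsets of $R$, called cells. Its energy is the largest of their first Dirichlet eigenvalues. We write $\lambda$ for the least possible energy. Partitions which differ by their labels or by sets of zero capacity are identified.

Throughout, $m\ge3$, $r<r_m=\sqrt{(m^2-1)/3}$, and
$$\varepsilon=m^2-1-3r^2,\qquad \delta=\lambda_{m,1}-\lambda_{1,2}=\varepsilon/r^2,\qquad \kappa=m/r .$$

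The function $\sin mX/\sin X$ is a polynomial in $\cos X$ with $m-1$ simple real zeros. Its critical points in $(0,\pi)$ are therefore nondegenerate. There is one, $X_j$, in each interval $((j-1)\pi/m,\,j\pi/m)$ with $2\le j\le m-1$, and there are no others. Put
$$\gamma_j=|\sin mX_j|,\qquad \theta_j=\gamma_j/\sin X_j .$$
Moving $X$ by $\pi/m$ away from $\pi/2$ increases $|\sin mX|/\sin X$. Hence $\theta_j$ is smallest exactly at the *central* indices: $(m+1)/2$ for odd $m$, and $m/2$, $m/2+1$ for even $m$. Denote the central values by $\theta_*,\gamma_*$, and let
$$\omega=\theta_*^2/(\theta_*^2+4).$$
We have $1\le\theta_*\le1/\cos(\pi/m)$. For odd $m$, $\theta_*=\gamma_*=1$ and $\omega=1/5$.

**Theorem 1.** *There is an absolute constant $c>0$ such that for $0<r_m-r<cm^{-3}$ there are exactly two minimal $m$-partitions. They are exchanged by $y\mapsto\pi-y$. Each is invariant under $x\mapsto\pi r-x$ if $m$ is odd, and under the half turn of $R$ if $m$ is even.*

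**Theorem 2.** *Fix $m$ and let $r\uparrow r_m$. The minimal partitions converge to the nodal partitions of $\varphi_{m,1}\pm\frac12\theta_*\varphi_{1,2}$. Each has exactly $k$ triple points, where $k=1$ for odd $m$ and $k=2$ for even $m$. Their distance from the boundary is asymptotic to*
$$t=\Big(\frac{8\pi\omega\,(r_m-r)}{k\gamma_*^2}\Big)^{1/4},$$
*and*
$$\lambda=\lambda_{m,1}-\omega\delta-\omega(1-\omega)\,\delta t^2+o(\delta^{3/2}).$$

For $r>r_m$ the minimizer consists of strips and has energy $\lambda_{m,1}$. So at $r_m$ both the configuration and the derivative of the energy jump.

**Theorem 3.** *Let $\tau_n=\pi^3(n^5-n)/108$. Fix $k\ge1$ and $\tau\in(\tau_{k-1},\tau_{k+1})$, and let $r=r_m-\tau m^{-4}$. For all large $m$ of the same parity as $k$, each minimal partition has exactly $k$ triple points.*

**Theorem 4.** *Let $m\to\infty$ and $\varepsilon\to\varepsilon_\infty\in(0,\infty)$. Put $\sigma=(1+\sqrt{25+24\varepsilon_\infty})/6$. Then $\lambda=4+(\sigma^2+o(1))/r^2$, and every minimal partition has $(1-1/\sigma+o(1))\,m$ triple points.*

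In all these regimes the triple points are the only interior vertices.

Write $L=-\Delta-\lambda$ and $Q(f)=\int(|\nabla f|^2-\lambda f^2)$. We use the following results of [2] (Theorems 1.11, 1.12 and 1.17, and Sections 3–5).

* **(F1)** Minimal partitions exist. The cells $D_1,\dots,D_m$ of each one are the components of $R\setminus N$, where $N$ is a finite union of regular arcs with no free ends in $R$. At an interior vertex at least three arcs meet, at equal angles. Every cell has first eigenvalue $\lambda$.
* **(F2)** The positive ground states $v_i$ of the cells, extended by zero, can be scaled so that $Lv_i\le0$ and $L(2v_i-V)\ge0$ in $R$, where $V=\sum v_i$.
* **(F3)** The number $\lambda$ is at least the $m$-th eigenvalue of $R$. If the $m$ nodal domains of an eigenfunction form a minimal partition, its eigenvalue is the $m$-th one.

By (F3),
$$\lambda_{1,2}\le\lambda<\lambda_{m,1},\qquad\text{that is,}\qquad \lambda=4+\mu/r^2,\quad 1\le\mu<1+\varepsilon. \tag{2.1}$$

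By (F2), $L(v_i-v_k)=0$ on an open set which meets only $D_i$ and $D_k$. The strong maximum principle shows that the two sides of an arc belong to different cells. Extend $V$ to the plane by reflections. Away from vertices of odd degree it is then locally the modulus of a solution of $Lu=0$. At such a vertex the same holds on the double cover. In particular, $|\nabla V|$ vanishes to order $n/2-1$ at a vertex of degree $n$.

## III Limit configuration and an obstacle problem

All proofs concern a sequence of pairs $(m,r)$, with a minimal partition for each, of one of two kinds:

* **(A)** $m$ is fixed and $\varepsilon\to0$;
* **(B)** $m\to\infty$ and $\varepsilon\to\varepsilon_\infty\in[0,\infty)$.

We suppress the index and pass to subsequences freely. Statements refer to all sufficiently late terms, for which $\lambda\le5$. A statement proved for every sequence of positions in $R$ holds uniformly in the position. The letters $c,C$ denote positive constants independent of the term.

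Let $W_1,\dots,W_m$ be the equal vertical strips of $R$, and $z_j=(x_j,\pi/2)$ their centres. We shall compare the partition with a function
$$\varphi=\sin y\,\big(\sin\kappa x+B_\infty(x/r)\cos y\big), \tag{3.1}$$
where $B_\infty$ is continuous and vanishes at $0$ and $\pi$. A *local limit* $\varphi_\infty$ is a limit of horizontal translates of $\varphi$. The cells and the points $z_j$ are translated with it. In case (B) a local limit is defined on a strip or half-strip, and equals $\sin y\,(\sin(\sqrt3x+{\rm const})+\beta\cos y)$ with $\beta$ constant. On a half-strip $\beta=0$.

**Proposition 1.** *After reflecting in $y=\pi/2$ if necessary, there is $B_\infty\ge0$ with the following properties.*

1. *The cells can be labelled so that $z_j\in D_j$. Each nodal domain of a local limit contains exactly one limit of points $z_j$, and its compact subsets eventually lie in the corresponding cell.*
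2. *If $\varepsilon\to0$, then $B_\infty=\theta_\infty\sin X$ with $\theta_\infty\le\lim\theta_*$.*
3. *If $\varepsilon_\infty>0$, then $\mu\to\sigma^2$ and $B_\infty(X)=\sin\min\{\sigma X,\ \sigma(\pi-X),\ \pi/2\}$.*

*Proof. Step 1: compactness.* As in Courant's theorem, choose $f=\sum c_iv_i\ne0$ orthogonal to $\varphi_{j,1}$ for all $j<m$. Write
$$f=\alpha\varphi_{m,1}+\tfrac12B(x/r)\sin2y+e,\qquad \alpha\ge0,\qquad \alpha^2+\int_0^\pi B^2=1,$$
where $e$ contains the modes $(j,1)$ with $j>m$ and the modes $(j,k)$ with $k\ge3$. The identity $Q(f)=0$ reads
$$2\pi\alpha^2(1+\varepsilon-\mu)+\int_0^\pi(B'^2-\mu B^2)+\frac{8r}\pi Q(e)=0. \tag{3.2}$$
By (2.1), $B$ is bounded in $H_0^1(0,\pi)$, $\int(B'^2-B^2)\le\varepsilon$, and $0\le Q(e)\le C\varepsilon/r$.

The part of $e$ with $k\ge3$ therefore tends to zero in $L^2(R)$. By the Cauchy–Schwarz inequality, the part with $k=1$ is bounded pointwise by
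$$\Big(\frac{Q(e)}S\sum_{j>m}\frac{r^2}{j^2-m^2}\Big)^{1/2}\le C\Big(\frac{\varepsilon\log m}m\Big)^{1/2}\to0 .$$
We may assume that $\alpha\to\alpha_\infty$, $\mu\to\mu_\infty$, and $B\to B_\infty$ uniformly. If $\varepsilon\to0$, then $B_\infty$ is a multiple of $\sin X$.

For the moment, define $\varphi$ with the factor $\alpha_\infty$ in front of $\sin\kappa x$. The translates of $f$ converge to $\varphi_\infty$ in $L^2_{\rm loc}$. They are bounded in $H^1_{\rm loc}$, because $|f|$ is a subsolution. We note two consequences.

*(a) Every compact subset of $\{\varphi_\infty\ne0\}$ eventually misses $N$.* A component of $N$ either reaches $\partial R$ or surrounds a cell, and cells have diameter at least $c$. If points of $N$ tend to an interior point $z$, then $f$ eventually has a zero on each small circle about $z$. By Fatou's lemma, on almost every such circle a subsequence of $f$ is bounded in $H^1$ and converges uniformly to $\varphi_\infty$. Hence $\varphi_\infty(z)=0$.

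*(b) Each cell $D_i$ has area at least $c$ in the unit disc about a maximum point of $v_i$.* This is the mean value inequality for the subsolution $v_i$.

*Step 2: $\alpha_\infty>0$.* In case (A), (a) and (b) show that $\varphi_\infty$ has at least $m$ nodal domains. So it is not a multiple of $\varphi_{1,2}$.

In case (B), suppose that $\alpha_\infty=0$. By (a) there is an interval $I$ of length $c\pi r$ such that $N$ misses the rectangles $I\times[0.1,\frac\pi2-0.1]$ and $I\times[\frac\pi2+0.1,\pi-0.1]$. At least $m-2$ ground states vanish on both, and $Q$ vanishes on their span.

Impose Neumann conditions over the ends of $I$. The three thin strips remaining over $I$ have no eigenvalue $\le\lambda$. The two outer rectangles have at most $(1-c)m+O(1)$ such eigenvalues, since $\sqrt{\lambda-1}\le\kappa$ and $\sqrt{\lambda-4}=O(1/r)$. This contradicts the min-max principle. We now rescale $f$ so that $\alpha_\infty=1$.

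*Step 3: labelling.* Every nodal domain of $\varphi_\infty$ contains a limit of points $z_j$. In case (B), move horizontally to the nearest extremum of the sine with the same sign, and then vertically to $y=\pi/2$.

In case (A), a nodal domain which meets $y=\pi/2$ contains some $z_j$. Any other nodal domain would lie in a half of the critical rectangle and have the same first eigenvalue as that half. This is impossible, because $\varphi_\infty$ changes sign in each half.

By (a) and (b), every cell eventually contains some $z_j$, and hence exactly one. By (a) again, no nodal domain contains two of these points. This proves part 1.

If $|\beta|>1$ in case (B), or $|\theta_\infty|>\theta_j$ in case (A), then $z_{j-1}$ and $z_{j+1}$ can be joined within one nodal domain, by a path running close to a long side. Hence $|B_\infty|\le1$ in case (B), and part 2 follows.

*Step 4: the envelope.* Let $\varepsilon_\infty>0$. For $B\in H^1_0(0,\pi)$ with $M=\max|B|\le1$, and $\mu\ge1$,
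$$\int_0^\pi(\mu B^2-B'^2)\le\int_0^\pi\Big(\mu M^2-2\sqrt\mu\,|B'|\sqrt{M^2-B^2}\Big)\le\pi(\mu-\sqrt\mu). \tag{3.3}$$
For $\mu>1$, equality holds exactly when $\pm B=\sin\min\{\sqrt\mu X,\sqrt\mu(\pi-X),\pi/2\}$.

Put $G(\mu)=(3\mu-\sqrt\mu)/2$. This is increasing for $\mu\ge1$, and $G(\sigma^2)=1+\varepsilon_\infty$. By (3.2) and (3.3),
$$1+\varepsilon_\infty\le\mu_\infty+\frac1{2\pi}\int_0^\pi(\mu_\infty B_\infty^2-B_\infty'^2)\le G(\mu_\infty).$$
It remains to prove $\mu_\infty\le\sigma^2$, since this forces equality throughout.

Fix $\mu'>\sigma^2$. By approximating the extremal function in (3.3), choose $B\in C_c^\infty(0,\pi)$ with $0\le B<1$ such that
$$p=\mu'+\tfrac12B(B''+\mu'B)$$
has mean $\bar p>1+\varepsilon_\infty$. Define
$$\Theta(x)=\kappa x+\int_0^x\frac{p(x'/r)-\bar p}{2\kappa r^2}\,dx',\qquad u=\sin y\,\big(\sin\Theta+B(x/r)\cos y\big).$$
Then $\Theta(\pi r)=m\pi$, and $u$ has $m$ nodal domains. With $\lambda'=4+\mu'/r^2$,
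$$r^2(-\Delta-\lambda')u=(1+\varepsilon+p-\bar p-\mu')\sin\Theta\sin y-\tfrac12(B''+\mu'B)\sin2y+O(1/r).$$

Multiply by $u$ and integrate over one nodal domain. With a uniform error $o(1)$ we may freeze $B$ and $B''$ and replace $\Theta'$ by $\sqrt3$. The integrand is then invariant under the glide $(x,y)\mapsto(x+\pi/\sqrt3,\pi-y)$. The nodal domain is a fundamental domain for this glide, and so is a rectangle of width $\pi/\sqrt3$. Integrating over the rectangle gives
$$\frac{\pi^2}{4\sqrt3}(1+\varepsilon-\bar p)+o(1)<0.$$
Every nodal domain thus has first eigenvalue below $\lambda'$, and $\mu_\infty\le\mu'$. ∎

We record the geometry of the local limits, which can be read from (3.1). Their interior zeros are regular. They do not vanish on the open vertical segments $x=r_mX_j$ in case (A), or on those through the extrema of the sine in case (B). The nodal domains are therefore bounded Lipschitz domains, and only consecutive ones share an arc.

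The gradient of $\varphi_\infty$ vanishes on the boundary only at corners, at ends of single nodal arcs, and at *pinches*, where two arcs meet a long side. Every pinch is a limit of points
$$P_j=(rX_j,0)\quad(j\text{ even}),\qquad P_j=(rX_j,\pi)\quad(j\text{ odd}).$$
In case (A) it occurs when $j$ is central and $\theta_\infty=\theta_*$. In case (B) it occurs when $B_\infty(X_j)\to1$, and then $\gamma_j\to1$. At a pinch on the lower side, in a complex coordinate $z$ centred there,
$$\varphi_\infty=\tfrac12\gamma\,{\rm Im}\,z^3+O(|z|^4),\qquad \gamma=\lim\gamma_j=\lim\gamma_*. \tag{3.4}$$

## IV Triple points

Our tool for counting vertices is the Hopf differential, which is familiar for harmonic segregated states (see, e.g., [10]). On a disc of radius $1/2$ whose centre has abscissa $x_0$, let
$$h=\cos\sqrt\lambda(x-x_0)>0,\qquad U=V/h,\qquad H=(\partial_zU)^2.$$
Away from the vertices, $U$ is locally the modulus of a solution of ${\rm div}(h^2\nabla u)=0$. So $H$ is bounded, is smooth off a finite set, and satisfies $|\partial_{\bar z}H|\le C|H|$.

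Let $\eta$ be the Cauchy transform of $\partial_{\bar z}H/H$. Then $\|\eta\|_{C^{1/2}}\le C$ and $e^{-\eta}H$ is holomorphic. This is the similarity principle of Bers and Vekua. A vertex of degree $n$ in the reflected picture is a zero of $H$ of order $n-2$.

Suppose that multiples of $V$ are bounded in $H^1_{\rm loc}$ and converge to $|\varphi_\infty|$. Then the holomorphic factors form a normal family. Consequently $H$ converges locally uniformly to the corresponding expression for $\varphi_\infty$, and Hurwitz's theorem applies to its zeros. In particular, the gradients of these multiples are locally bounded.

**Proposition 2.** *Let $\psi=\sum(-1)^{j-1}v_j$. After multiplying all $v_j$ by a common factor, $\psi-\varphi\to0$ uniformly on $R$.*

*Proof.* Put $A_j=\|V\|_{L^2(W_j)}/\|\varphi\|_{L^2(W_j)}$. Call $j$ good if $A_k\le2^{|k-j|}A_j$ for all $k$. Near a good $z_j$, the subsolution $V/A_j$ is locally bounded in $L^2$, and hence in $H^1$.

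By Proposition 1, each $v_k/A_j$ with $k-j$ fixed tends to a nonnegative Dirichlet solution on a nodal domain of $\varphi_\infty$. This limit equals $a_k|\varphi_\infty|$ there, for some $a_k\ge0$. The inequalities (F2) pass to the limit and give $a_k=a_{k+1}$ across the common arc. Hence $V/A_j\to|\varphi_\infty|$, and $A_{j\pm1}/A_j\to1$ uniformly over good $j$.

If $j$ is not good, choose $k$ maximizing $2^{-|k-j|}A_k$. Then $k\neq j$ is good, and its neighbour $k'$ in the direction of $j$ has $A_{k'}\le A_k/2$. This is a contradiction, so all indices are good.

It remains to show that all $A_j$ are asymptotically equal. This is now clear in case (A). In case (B), note that the vector field $(V_x^2-V_y^2+\lambda V^2,\ 2V_xV_y)$ is bounded, is divergence free off a finite set, and is tangent to the long sides. Therefore
$$T=\int_0^\pi(V_x^2-V_y^2+\lambda V^2)\,dy$$
does not depend on $x$. The same integral equals $3\pi/2$ for every local limit. Averaging over $W_j$ gives $T/A_j^2\to3\pi/2$ uniformly in $j$. ∎

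Let $J$ be the set of $j$ for which $D_{j-1}$ and $D_{j+1}$ share an arc.

**Proposition 3.** *For $j\in J$ the point $P_j$ tends to a pinch. The shared arc, called a stem, joins a triple point $q_j$ to the side, and lies within $o(1)$ of $P_j$. There are no other interior vertices, and all other arcs separate consecutive cells. If $P_j$ tends to a pinch and $j\notin J$, then $N$ meets the side within $o(1)$ of $P_j$.*

*Proof.* Near a regular zero of $\varphi_\infty$, interior or on a side, $H$ has no zeros. There $V$ is the modulus of a solution converging smoothly to $\varphi_\infty$. Hence $N$ converges smoothly to the nodal set, away from the critical points on the boundary.

Around such a point take an arbitrarily small half-disc $K$, or a quarter-disc at a corner. Every component of $D_i\cap K$ reaches the circular part of $\partial K$. So $N\cap K$ has no cycle and no path with both ends on $\partial R$. It also has no free ends. At a corner it is therefore empty, and at the end of a single nodal arc it is one arc.

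At a pinch, $N\cap K$ has two ends on the semicircle. It cannot be a single arc joining them, since $D_{j-1}\ne D_{j+1}$. Thus it consists either of two arcs running to the side, or of three arcs from one triple point, one of which runs to the side. ∎

It follows that
$$L\psi=\sum_{j\in J}\nu_j,\qquad \nu_j=(-1)^{j-1}\,2|\nabla V|\,ds\ \text{ on the $j$-th stem}. \tag{4.1}$$

## V The field of a stem

Let $t_j$ be the distance from $q_j$ to the side, and let
$$n_j=\int{\rm dist}(\cdot,\partial R)\,d|\nu_j|.$$
Put $t_j=n_j=0$ for $j\notin J$. We write the local arguments for even $j$. For odd $j$, reflect in $y=\pi/2$ and change the sign of $\psi$.

**Proposition 4.** *Let $j\in J$ and $q_j=s+it$. The stem lies in $|z-s|<2t$. Locally uniformly in $\zeta$,*
$$t^{-3}\psi(s+t\zeta)\to\tfrac12\gamma\,{\rm Im}\,(\zeta^2+1)^{3/2},$$
*where the branch is cut along $[0,i]$ and behaves like $\zeta^3$ at infinity.*

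*Proof.* Define $H$ on the disc centred at $P_j$. By (3.4) it has four zeros near $P_j$. These are $q_j$, $\bar q_j$, and a double zero at the foot $p$ of the stem. Hence
$$H=E(z)(z-p)^2(z-q_j)(z-\bar q_j),$$
where $E$ converges uniformly to a continuous function equal to $-9\gamma^2/16$ at the pinch.

Let $\hat t=t+|p-s|$. The squared $\zeta$-derivative of $U(s+t\zeta)/(t^2\hat t)$ tends to
$$-\tfrac9{16}\gamma^2(a\zeta+b)^2(\zeta^2+1),\qquad a\ge0,\quad b\in\mathbb R,\quad a+|b|=1.$$
In $|\zeta|<1$ this function is the modulus of a smooth one, and it vanishes at $0$ and at $i$. Integrating between these points gives
$$0={\rm Im}\int_0^i(a\zeta+b)\sqrt{\zeta^2+1}\,d\zeta=\pi b/4 .$$
So $b=0$ and $\hat t\sim t$. By integration and analytic continuation, $t^{-3}V(s+t\zeta)\to\frac12\gamma|{\rm Im}(\zeta^2+1)^{3/2}|$.

In the upper half-plane the limit vanishes on $[0,i]$ and on two curves from $i$ to infinity. Each curve crosses $|\zeta|=2$ once, transversally. Thus $N$ crosses this semicircle exactly twice. Both crossings belong to the two long arcs from $q_j$, so the stem stays inside. The region between the long arcs belongs to $D_j$, which fixes the signs. ∎

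Apply $-\Delta$ to the limit. The rescaled measures $t^{-3}\nu_j$ converge to
$$-3\gamma\,\xi\sqrt{1-\xi^2}\,d\xi\qquad\text{on }\zeta=i\xi,\quad 0<\xi<1, \tag{5.1}$$
when tested against smooth functions vanishing on the real axis. In particular,
$$n_j\sim\frac{3\pi}{16}\gamma_*t_j^4 . \tag{5.2}$$

We next remove the singular part of $\psi$. Let $K_j$ be the half-disc about $P_j$ of radius $\rho$, where $\rho$ is a small absolute constant. Near a pinch $K_j\subset W_j$. With $Y_0$ the Bessel function of the second kind, put
$$\Gamma(z,z')=\tfrac14\big[Y_0(\sqrt\lambda|z-\bar z'|)-Y_0(\sqrt\lambda|z-z'|)\big].$$
This is a fundamental solution of $L$ which vanishes on the side. In $K_j$ it satisfies $0\le\Gamma\le Cy'/|z-z'|$.

Let $\chi_j$ be a fixed radial cutoff, equal to $1$ for $|z-P_j|<\rho/4$ and to $0$ for $|z-P_j|>\rho/2$. Define
$$\tilde\psi=\psi-\sum_{j\in J}\chi_j\,\Gamma\nu_j .$$
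Then $L\tilde\psi$ is smooth and supported where some $\nabla\chi_j\ne0$. Moreover,
$$|L\tilde\psi|\le Cn_j\ \text{ in }K_j,\qquad \|\psi-\tilde\psi\|_{L^1(K_j)}\le Cn_j. \tag{5.3}$$
By the maximum principle, $\tilde\psi-\varphi\to0$ uniformly.

When $P_j$ tends to a pinch, let $g_j$ be the minimum of $(-1)^j\partial_n\tilde\psi$ over the points of the side within $\rho/8$ of $P_j$. Here $\partial_n$ is the inward normal derivative. We claim that
$$g_j\sim\tfrac34\gamma_*t_j^2\quad(j\in J),\qquad\qquad g_j\le0\quad(j\notin J). \tag{5.4}$$

The second statement holds because $\nabla\psi=0$ where $N$ meets the side. For the first, note that the half-plane potential of (5.1) is the part of $\frac12\gamma\,{\rm Im}(\zeta^2+1)^{3/2}$ which decays at infinity. Hence
$$t^{-3}\tilde\psi(s+t\zeta)\to\tfrac12\gamma\,{\rm Im}\,(\zeta^3+\tfrac32\zeta). \tag{5.5}$$
This holds first on $|\zeta|=3$, and then smoothly inside because $L\tilde\psi=0$ there.

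Thus $\partial_y\tilde\psi(\cdot,0)$ has a local minimum asymptotic to $\frac34\gamma t^2$. This function is convex on the interval defining $g_j$, since $\tilde\psi\to\varphi_\infty$ smoothly there. This proves (5.4).

## VI Density of triple points in long rectangles

We prove Theorem 4. The energy is given by Proposition 1. The envelope $B_\infty$ equals $1$ exactly on
$$I=[\pi/(2\sigma),\ \pi-\pi/(2\sigma)].$$
So Proposition 3 gives $|J|\le(1-1/\sigma+o(1))m$. It remains to show that $j\in J$ whenever $X_j$ lies in a fixed compact subset of the interior of $I$.

Test (4.1) against $\eta(x/r)\sin2y$, with $\eta\in C_c^\infty(0,\pi)$. By Proposition 2, the positive measures with masses $rn_j$ at the points $X_j$ converge to $\frac\pi8(B_\infty''+\sigma^2B_\infty)\,dX$. This limit has no atoms. Hence
$$\sum n_j=O(1/m),\qquad \max n_j=o(1/m).$$
By (5.3), $L\tilde\psi=o(1/m)$ both in $L^2(R)$ and in $L^\infty(R)$.

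Write $\tilde\psi=a(x)\sin y+\frac12b(x)\sin2y+e$, where $e$ contains the higher transverse modes. On these modes $L\ge4$, so elliptic estimates give $\|e\|_{C^1}=o(1/m)$. On $W_j$,
$$a''+(\lambda-1)a=O(n_j),\qquad b''+\mu r^{-2}b=O(n_j). \tag{6.1}$$
Also $a-\sin\kappa x\to0$ and $b-B_\infty(x/r)\to0$ uniformly. It follows that $b'=O(1/m)$. The amplitude $\hat a=(a^2+a'^2/(\lambda-1))^{1/2}$ satisfies $\hat a'=O(n_j)$ on $W_j$.

The function $|a|$ has a nondegenerate maximum within $o(1)$ of $x_j$, where it equals $\hat a$. Therefore, for $X_j\in I$,
$$g_j=(b-\hat a)(x_j)+o(1/m). \tag{6.2}$$

Suppose that $i\notin J$, with $X_i$ in the given compact set. By (5.4) and (6.2), $(b-\hat a)(x_i)\le o(1/m)$. Assume that $b'(x_i)\le0$; otherwise argue towards the left. Fix a small $\eta_0>0$. We show by induction that $n_j\le\eta_0m^{-2}$ for all $j\ge i$ with $X_j\in I$.

Suppose this holds for $i,\dots,j-1$. Between $x_i$ and the left edge of $W_j$, (6.1) gives $b''\le-cm^{-2}$ and $|\hat a'|\le Cm^{-2}$. At that edge, whose distance from $x_i$ we call $l$, we have $b'\le0$ and
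$$b-\hat a\le o(1/m)+(Cl-cl^2/2)\,m^{-2}\le o(1/m),$$
uniformly in $l$. On $W_j$ we have $(b-\hat a)'\le C\max n_k=o(1/m)$. Hence $g_j\le o(1/m)$. By (5.4) and (5.2), $n_j=o(m^{-2})$ uniformly, which completes the induction.

So $b''\le-cm^{-2}$ from $x_i$ to the end of $rI$, a distance comparable to $m$. Then $b$ falls by a fixed amount on $rI$. This contradicts $b\to1$ there. ∎

## VII Configurational transition and the cascade

In this section and the next, $m^3(r_m-r)\to0$. Equivalently, $\delta=o(m^{-4})$.

The set $J$ is not empty. Otherwise $\psi$ would be an eigenfunction not orthogonal to $\varphi_{m,1}$, contrary to (2.1). So a pinch occurs, and $\theta_\infty=\lim\theta_*$.

Let $\Pi$ be the orthogonal projection onto the span of $\varphi_{m,1}$ and $\varphi_{1,2}$. Multiply $\psi$ by a factor $1+o(1)$ so that
$$\Phi:=\Pi\psi=\varphi_{m,1}+\tfrac12\theta\varphi_{1,2},\qquad \theta-\theta_*\to0 .$$
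Testing (4.1) against these two eigenfunctions gives
$$(\lambda_{m,1}-\lambda)S\sim\gamma_*\sum n_j,\qquad (\lambda-\lambda_{1,2})S\sim\frac{4\gamma_*}{\theta_*^2}\sum n_j .$$
Add these relations, and use (5.2) and $r\delta\sim6(r_m-r)$. We obtain
$$\gamma_*\sum n_j\sim\omega\delta S,\qquad \sum t_j^4\sim\frac{8\pi\omega}{\gamma_*^2}(r_m-r). \tag{7.1}$$

For $u\in H^2(R)\cap H^1_0(R)$,
$$\|u-\Pi u\|_\infty\le C\big(m\|Lu\|_1+\|Lu\|_2\big). \tag{7.2}$$
To see this, expand $u$ in eigenfunctions. Over the modes with $k\le2$, other than $(m,1)$ and $(1,2)$, we have $\sum S^{-1}|\lambda_{j,k}-\lambda|^{-1}\le Cm$. Over the modes with $k\ge3$ we have $\sum S^{-1}(\lambda_{j,k}-\lambda)^{-2}\le C$, and the Cauchy–Schwarz inequality applies.

By (5.3), (7.1) and (7.2), $\tilde\psi-\Phi=O(m^2\delta)$ uniformly. Since $L\Phi=O(\delta)$, the same bound holds in $C^1$ near the pinches. Therefore
$$g_j=\min\big(\theta\sin X-|\sin mX|\big)+O(m^2\delta),$$
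with the minimum over $r|X-X_j|\le\rho/8$. This minimum is at most $(\theta-\theta_j)\sin X_j$. If $\theta\ge\theta_j$, it equals $(1+o(1))(\theta-\theta_j)\gamma_*/\theta_*$. Comparing with (5.4), we find that uniformly in $j$
$$\tfrac34\theta_*t_j^2=(1+o(1))(\theta-\theta_j)_++O(m^2\delta), \tag{7.3}$$
and that
$$\theta_j\le\theta+Cm^2\delta\qquad\text{for }j\in J. \tag{7.4}$$

*Proof of Theorem 2.* The convergence follows from Propositions 1–3 and $\theta_\infty=\theta_*$. Only central indices can belong to $J$. By (7.1) and (7.3), $\theta-\theta_*$ is positive and of order $\delta^{1/2}$. Hence every central index belongs to $J$, with $t_j\sim t$ and
$$\theta-\theta_*\sim\tfrac34\theta_*t^2.$$

For the energy, test (4.1) against $\Phi$. Near the stems $\Phi-\tilde\psi=O(t^4)$ in $C^1$, so $\Phi$ also has the limit (5.5). By (5.1),
$$\int\Phi\,d\nu_j\sim-\tfrac32\gamma_*^2t^6\int_0^1(\tfrac32\xi-\xi^3)\,\xi\sqrt{1-\xi^2}\,d\xi=-\tfrac{3\pi}{32}\gamma_*^2t^6\sim-\tfrac12\gamma_*n_jt^2 .$$
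With (7.1), this yields
$$(\lambda_{m,1}-\lambda)+\tfrac14\theta^2(\lambda_{1,2}-\lambda)=-\tfrac12\omega\delta t^2+o(\delta t^2).$$
Equivalently,
$$\lambda_{m,1}-\lambda=\frac{\theta^2}{\theta^2+4}\,\delta-\tfrac12\omega(1-\omega)\delta t^2+o(\delta t^2).$$
Substituting $\theta^2/(\theta^2+4)=\omega+\frac32\omega(1-\omega)t^2+o(t^2)$ completes the proof. ∎

*Proof of Theorem 3.* Now $m^2\delta=O(m^{-3})$, while $\theta_*,\gamma_*\to1$ and $\omega\to1/5$. Let $l_j=j-(m+1)/2$. Then
$$\theta_j=\max_{|\xi|\le\pi/2m}\frac{\cos m\xi}{\cos(\pi l_j/m+\xi)}=1+(1+o(1))\frac{\pi^2l_j^2}{2m^2}\qquad\text{for }l_j=o(m).$$
Other indices play no role, because $\theta\to1$. Write $\theta=1+\pi^2\Lambda/(2m^2)$. Relation (7.3) becomes
$$m^2t_j^2=\big(\tfrac23\pi^2+o(1)\big)\big(\Lambda-(1+o(1))l_j^2\big)_++O(1/m).$$
The squares of the last error terms have sum $O(1/m)$. By (7.1), $\Lambda$ is bounded and tends to the unique root of
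$$\sum_l(\Lambda-l^2)_+^2=\frac{18\tau}{5\pi^3}.$$
Here $l$ runs over $\mathbb Z$ for odd $m$, and over $\mathbb Z+\frac12$ for even $m$.

At $\Lambda=n^2/4$ with $n=k\pm1$, the left side equals
$$\sum_{i=0}^ni^2(n-i)^2=\frac{n^5-n}{30}=\frac{18\tau_n}{5\pi^3}.$$
So the root lies strictly between $(k-1)^2/4$ and $(k+1)^2/4$. The $k$ indices with $|l_j|\le(k-1)/2$ belong to $J$ by (7.3). All others are excluded by (7.4). ∎

## VIII Uniqueness and concluding remarks

*Proof of Theorem 1.* If no constant $c$ worked, there would be a sequence of counterexamples of the kind treated in Section VII. Reflection in $y=\pi/2$ changes the sign of $\theta$ and moves each stem to the opposite side. The symmetries named in the theorem preserve $\theta$. It therefore suffices to show that two minimal partitions with $\theta>0$ coincide.

Mark the second partition by primes. Scale it by a factor $1+o(1)$ so that $w=\psi-\psi'$ is orthogonal to $\varphi_{1,2}$. Thus $\Pi w=c_0\varphi_{m,1}$, and we may assume $c_0\ge0$. We use the distance
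$$d=\sum|v_i-v_i'|,$$
a device from uniqueness proofs for segregated states with given boundary values (see [11]).

Near a point where $v_i>v_i'$ we have $d=v_i-(2v_i'-V')$, so $Ld\le0$ there by (F2). The same holds with the partitions exchanged. Hence $d$ is a subsolution on $\{d>0\}$, and therefore on $R$.

Also $d\ge|w|$, with equality except on the sets $D_i\cap D_k'$ where $i\ne k$ have the same parity. For $j\in J\cup J'$, Proposition 3 shows that $d=|w|$ in $K_j$ outside a neighbourhood of $P_j$ of size $o(1)$.

Let $\tilde w=\tilde\psi-\tilde\psi'$ and $M=\|\tilde w\|_\infty$. On the semicircle bounding $K_j$ we have $d=|\tilde w|\le M$. The maximum principle gives
$$|w|\le d\le CM\,{\rm dist}(\cdot,\partial R)\qquad\text{for }|z-P_j|\le\rho/2 . \tag{8.1}$$
If $M=0$, then $w=0$ and the partitions coincide. Suppose that $M>0$.

Let $\eta$ be smooth near $P_j$ and vanish on the side. Take a cutoff $\chi$ at scale $t_j+t'_j$ which equals $1$ on the stems of both partitions near $P_j$. By Proposition 4 and (8.1),
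$$\Big|\int\eta\,d(\nu_j-\nu_j')\Big|=\Big|\int w\,L(\chi\eta)\Big|\le CM(t_j+t_j')^2\|\eta\|_{C^2}. \tag{8.2}$$
By (7.1) and the Cauchy–Schwarz inequality,
$$\sum(t_j+t_j')^2\le Cm\sqrt\delta=o(1/m).$$

Apply (8.2) to $\Gamma(z,\cdot)$ and its $z$-derivatives, for $z$ in the support of $\nabla\chi_j$. This gives $|L\tilde w|\le CM(t_j+t_j')^2$ in $K_j$. Apply it next to $\Gamma(\chi_j\varphi_{m,1})$ and $\Gamma(\chi_j\varphi_{1,2})$. This gives $\Pi(\tilde w-w)=o(M)$. By (7.2),
$$\tilde w=c_0\varphi_{m,1}+o(M)\quad\text{uniformly},\qquad\text{so}\quad c_0\sim M>0 .$$

By elliptic estimates this relation holds in $C^1$ near the semicircle $|z-P_j|=3\rho/4$. There $w=\tilde w$ has the sign $(-1)^{j-1}$ of $\varphi_{m,1}$, and so $w=(-1)^{j-1}d$.

Define $w^*=(-1)^{j-1}d$ inside these semicircles, for $j\in J\cup J'$, and $w^*=w$ elsewhere. Then $w^*\in H_0^1(R)$. Outside the semicircles $Lw^*=0$, and inside them $\varphi_{m,1}Lw^*\le0$. Hence
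$$(\lambda_{m,1}-\lambda)\int w^*\varphi_{m,1}\le0 .$$
But $\lambda<\lambda_{m,1}$, and $d\ge|w|$ gives $\int w^*\varphi_{m,1}\ge\int w\varphi_{m,1}=c_0S>0$. This contradiction proves the theorem. ∎

The mechanism of the transition is now explicit. At $r=r_m$, all the functions $\varphi_{m,1}+\frac12\theta\varphi_{1,2}$ with $|\theta|\le\theta_*$ give minimal partitions. Any shortening of the rectangle favours $\varphi_{1,2}$ and selects an end of this interval. There the central cells touch a side at a single point, and stems grow from these points.

Our results concern minimal partitions. We do not prove that the particle system of [1] selects them. For fixed $m$ we also leave open the ratios far below $r_m$, including the conjecture of [3] that the triple point moves monotonically to the centre as the rectangle becomes a square.
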